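\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\MP}{mp}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}

\title{A Short Proof that the Broadcast Domination Number\\ is at Most Twice the Multipacking Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The broadcast domination number $\gamma_b(G)$ of a graph $G$ is the least total radius of a family of balls, with positive integer radii, that covers $G$. The multipacking number $\MP(G)$ is the largest size of a vertex set having at most $r$ vertices in each ball of radius $r$, for all integers $r\geq1$.

Beaudou, Brewster, and Foucaud conjectured in 2019 that $\gamma_b(G)\leq2\MP(G)$, and Islam proved this in 2026. We give a short, self-contained proof. Its main step is to add three distance inequalities, and this one computation replaces the separate case analyses of the earlier proof. Islam's lower bound in terms of the radius and his linear-time $2$-approximation for Maximum Multipacking follow as well.
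\end{abstract}

\section{Introduction}

Broadcast domination and multipacking are a dual pair of covering and packing problems. In the first, a transmitter of range $r$ costs $r$, and every vertex must be reached as cheaply as possible. In the second, we look for many vertices of which no transmitter reaches more than its cost. This note concerns the gap between the two optima.

Let $G=(V,E)$ be a connected graph with distance function $d$, and write $N_r[v]=\{u:d(u,v)\leq r\}$ for the \emph{ball} of radius $r$ centered at $v$. The \emph{eccentricity} $e(v)$ is the largest distance from $v$ to a vertex. The least and greatest eccentricities are $\rad(G)$ and $\diam(G)$.

A \emph{dominating broadcast} is a function $f:V\to\{0,\ldots,\diam(G)\}$ such that the balls $N_{f(v)}[v]$ with $f(v)>0$ cover $V$. The \emph{broadcast domination number} $\gamma_b(G)$ is the minimum of $\sum_v f(v)$ over such functions. By convention $\gamma_b(K_1)=1$, and for an arbitrary graph $\gamma_b$ is summed over the components. A \emph{multipacking} is a set $M\subseteq V$ with $|M\cap N_r[v]|\leq r$ for all $v\in V$ and all integers $r\geq1$. The \emph{multipacking number} $\MP(G)$ is the largest size of a multipacking, and \emph{Maximum Multipacking} is the problem of finding one of that size.

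\medskip
\noindent\textbf{Brief Survey:}
The two parameters go back to Erwin~\cite{erwin} and to Brewster, Mynhardt, and Teshima~\cite{bmt,teshima}, respectively. Hartnell and Mynhardt~\cite{hm} obtained $\gamma_b(G)\leq3\MP(G)-2$ for $\MP(G)\geq2$. Beaudou, Brewster, and Foucaud~\cite{bbf} obtained $\gamma_b(G)\leq2\MP(G)+3$ and conjectured that the additive term can be dropped. Islam~\cite{islam} recently proved their conjecture, and we know of no other proof. The factor $2$ is attained by $C_4$ and $C_5$, and asymptotically by hypercubes~\cite{cubes}. One can compute $\gamma_b$ in polynomial time~\cite{hl}, whereas computing $\MP$ is NP-hard~\cite{dil}.

\medskip
\noindent\textbf{Our Contribution:}
We give simpler proofs of the following three theorems, all due to Islam~\cite{islam}. The first relates multipackings to the radius.

\begin{theorem}\label{thm:radius}
Every connected graph $G$ satisfies $\MP(G)\geq\floor{\rad(G)/2}$. If $\rad(G)\not\equiv5\pmod6$, then $\MP(G)\geq\ceil{\rad(G)/2}$.
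\end{theorem}

As in~\cite{bbf} and~\cite{islam}, we take every third vertex on parts of two shortest paths, the second of which starts near the middle of the first. The difficulty is to show that this gives a multipacking. In~\cite[Lemma~2]{islam} this is done by following the six residues of the radius modulo $6$ through the argument. We instead bound the diameter of a subset in three ways. Each vertex left out of the subset lowers exactly two of the bounds by $3$, so their average drops by $2$ per vertex. This is precisely the rate that a multipacking requires.

The second theorem is the main one.

\begin{theorem}\label{thm:main}
Every graph $G$ satisfies $\gamma_b(G)\leq2\MP(G)$.
\end{theorem}

One more vertex is needed when the radius is $5$ modulo $6$. We use Islam's idea of finding it outside two balls, with his radii but with one center moved. He accommodates this vertex by proving a second, stronger distance property and then examining balls of radius $1$, $2$, and $3$ separately~\cite[Lemmas~4 and~5]{islam}. Neither step is needed here: apart from one three-vertex case, the new vertex simply satisfies the hypotheses of the lemma already proved.

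The third theorem follows by carrying out the proof with breadth-first searches.

\begin{theorem}\label{thm:algorithm}
Maximum Multipacking can be approximated within a factor $2$ in $O(n+m)$ time on graphs with $n$ vertices and $m$ edges, given by adjacency lists.
\end{theorem}

\noindent\textbf{Organisation:}
Section~\ref{sec:prelim} records a few elementary facts. Section~\ref{sec:radius} contains the key lemma and the proof of Theorem~\ref{thm:radius}. Theorems~\ref{thm:main} and~\ref{thm:algorithm} are proved in Sections~\ref{sec:main} and~\ref{sec:algorithm}, and Section~\ref{sec:conclusion} has closing remarks. The proofs rely on no outside results.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite, simple, and undirected. Both parameters are additive over components, so from now on $G$ is connected and nonempty. A path is \emph{isometric} if it is a shortest path between its ends. For $T\subseteq V$, let $\diam(T)$ be the largest distance in $G$ between two vertices of $T$.

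If balls with positive integer radii cover $V$, then $\gamma_b(G)$ is at most the sum of their radii. For $K_1$ this is clear; otherwise keep the largest ball at each center and cap its radius at $\diam(G)$. Also, $\MP(G)\leq\gamma_b(G)$, since a ball of radius $r$ covers at most $r$ vertices of a multipacking.

We recognize multipackings by the following observation from~\cite{bbf}.

\begin{lemma}\label{lem:criterion}
If $\diam(T)\geq2|T|-1$ for all $T\subseteq M$ with $|T|\geq2$, then $M$ is a multipacking.
\end{lemma}

\begin{proof}
Any $r+1$ vertices in a ball of radius $r$ form a set $T$ with $\diam(T)\leq2r=2|T|-2$.
\end{proof}

\section{Multipackings from the Radius (Proof of Theorem~\ref{thm:radius})}\label{sec:radius}

Split an integer $k\geq0$ into three nearly equal parts, $k=p+s+q$, where
\[
 p=\floor{k/3},\qquad s=\floor{(k+1)/3},\qquad q=\floor{(k+2)/3}.
\]
For $k\equiv0,1,2\pmod3$, respectively, $3(p+q)$ equals $2k,\ 2k+1,\ 2k-1$, and $3(q+s)$ equals $2k,\ 2k+1,\ 2k+2$. In particular,
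\begin{equation}\label{eq:parts}
 2k-1\leq3(p+q)\leq2k+1\qquad\text{and}\qquad 3(q+s)\leq2k+2.
\end{equation}

\begin{lemma}\label{lem:key}
Suppose that the vertices $x_i$ $(-p\leq i\leq q)$ and $z_j$ $(0\leq j<s)$ satisfy, for all indices,
\begin{itemize}
\item[(a)] $d(x_i,x_{i'})=3|i-i'|$;
\item[(b)] $d(z_j,z_{j'})\geq3|j-j'|$;
\item[(c)] $d(x_0,z_j)\geq2k+1-3j$;
\item[(d)] $d(x_0,z_j)\geq3q+3$.
\end{itemize}
Then they form a multipacking $M$ of size $k+1$.
\end{lemma}

\begin{proof}
Every $x_i$ is within distance $3q$ of $x_0$, so (d) gives $d(x_i,z_j)\geq3$. Together with (a) and (b), this shows that the $k+1$ vertices are pairwise at distance at least $3$. By Lemma~\ref{lem:criterion}, it remains to show that a set $T\subseteq M$ of size $t\geq3$ has diameter $D\geq2t-1$.

If $T$ consists only of $x$'s or only of $z$'s, then its two extreme indices give $D\geq3(t-1)\geq2t-1$. So assume that $T$ contains both kinds. Call the vertices of $M\setminus T$ \emph{missing}, and let $\alpha,\beta,\lambda$ count the missing vertices in the respective sets
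\[
 A=\{x_{-p},\ldots,x_{-1}\},\qquad B=\{x_1,\ldots,x_q\},\qquad C=\{x_0,z_0,\ldots,z_{s-1}\}.
\]
Thus $\alpha+\beta+\lambda=k+1-t$.

Suppose that $T$ contains some $x_i$ with $i\geq0$. Take the least such $i$, and the least $j$ with $z_j\in T$. The $i+j$ vertices $x_0,\ldots,x_{i-1},z_0,\ldots,z_{j-1}$ are missing and lie in $B\cup C$. By (a), (c), and the triangle inequality, $d(x_i,z_j)\geq2k+1-3(i+j)$. Hence
\begin{equation}\label{eq:right}
 D\geq2k+1-3(\beta+\lambda).
\end{equation}
In the same way, if $T$ contains some $x_i$ with $i\leq0$, then
\begin{equation}\label{eq:left}
 D\geq2k+1-3(\alpha+\lambda).
\end{equation}

If every $x_i\in T$ has $i>0$, then $\alpha=p$, and so $\beta+\lambda=q+s+1-t$. Now \eqref{eq:right} and \eqref{eq:parts} give $D\geq3t-4\geq2t-1$. If every $x_i\in T$ has $i<0$, the same bound follows from \eqref{eq:left}, because $p\leq q$.

Otherwise both \eqref{eq:right} and \eqref{eq:left} hold. Moreover, the least index of an $x_i\in T$ is then at most $-p+\alpha$, and the greatest is at least $q-\beta$. By (a) and \eqref{eq:parts},
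\begin{equation}\label{eq:across}
 D\geq2k-1-3(\alpha+\beta).
\end{equation}
Adding \eqref{eq:right}, \eqref{eq:left}, and \eqref{eq:across} gives
\[
 3D\geq6k+1-6(\alpha+\beta+\lambda)=6t-5.
\]
Since $D$ is an integer, $D\geq2t-1$.
\end{proof}

We now construct such vertices. Let $1\leq R\leq\rad(G)$ and $k=\ceil{R/2}-1$, so that $R$ is $2k+1$ or $2k+2$. Every vertex is the start of an isometric path of length $R$, and $3(p+q)\leq R$ by \eqref{eq:parts}.
\begin{enumerate}
\item Let $x_{-p},\ldots,x_q$ be every third vertex of an isometric path of length $3(p+q)$.
\item Take an isometric path of length $R$ starting at $x_0$. For $0\leq j<s$, let $z_j$ be its vertex at distance $R-3j$ from $x_0$.
\end{enumerate}
Denote the set of chosen vertices by $M_R$.

\begin{lemma}\label{lem:construction}
These vertices satisfy {\rm(a)--(d)}, except that {\rm(d)} fails for $j=s-1$ when $R\equiv5\pmod6$. In particular, if $R\not\equiv5\pmod6$, then $M_R$ is a multipacking of size $\ceil{R/2}$.
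\end{lemma}

\begin{proof}
Conditions (a)--(c) are immediate. Condition (d) says that $R\geq3(q+j+1)$. Since $R\geq2k+1\geq3(q+s)-1$, it fails only if $j=s-1$, $R=2k+1$, and $3(q+s)=2k+2$. The last two equalities mean that $R\equiv5\pmod6$. The final assertion follows from Lemma~\ref{lem:key}.
\end{proof}

Theorem~\ref{thm:radius} is trivial for $K_1$. For other graphs, apply Lemma~\ref{lem:construction} with $R=\rad(G)$, or with $R=\rad(G)-1$ if $\rad(G)\equiv5\pmod6$.

\section{Broadcast Domination versus Multipacking (Proof of Theorem~\ref{thm:main})}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k=\MP(G)\geq1$, and suppose that $\gamma_b(G)\geq2k+1$. Then no family of balls with positive integer radii of sum $2k$ covers $V$. In particular $\rad(G)\geq2k+1$, so we can construct $M_R$ with $R=2k+1$. We reach a contradiction by finding a multipacking of size $k+1$.

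\medskip
\noindent\textbf{Case 1: $k\not\equiv2\pmod3$.}
Then $R\not\equiv5\pmod6$, and $M_R$ is such a multipacking by Lemma~\ref{lem:construction}.

\medskip
\noindent\textbf{Case 2: $k=2$.}
Choose $w\notin N_2[x_0]\cup N_2[z_0]$. The vertices $x_0,z_0,w$ are pairwise at distance at least $3$, and $d(x_0,z_0)=5$. They form a multipacking by Lemma~\ref{lem:criterion}.

\medskip
\noindent\textbf{Case 3: $k\equiv2\pmod3$ and $k\geq5$.}
Here $k=3s-1$ and $q=s\geq2$. Choose $w\notin N_{k+3}[x_0]\cup N_{k-3}[z_0]$, and replace $z_{s-1}$ by $w$. We have
\[
 d(x_0,w)\geq k+4=3q+3>2k+1-3(s-1),
\]
and, for $0\leq j\leq s-2$,
\[
 d(w,z_j)\geq d(w,z_0)-3j\geq k-2-3j=3(s-1-j).
\]
Thus $w$ satisfies (b), (c), and (d) in the role of $z_{s-1}$. The conditions on the other vertices hold by Lemma~\ref{lem:construction}. Lemma~\ref{lem:key} now gives a multipacking of size $k+1$.
\end{proof}

\section{A Linear-Time Approximation (Proof of Theorem~\ref{thm:algorithm})}\label{sec:algorithm}

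As observed in~\cite{islam}, two eccentricities can stand in for the radius.

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
We treat each component separately, and for $K_1$ we return its vertex. Otherwise, run a breadth-first search from any vertex $v$, and use it to perform Step~1 of the construction with $e(v)$ in place of $R$. Run a second search from $x_0$, and put $R=\min\{e(v),e(x_0)\}$. Then $\gamma_b(G)\leq R$.

Since $p$ and $q$ are nondecreasing in $k$, the vertices $x_i$ needed for any positive $R'\leq R$ have already been chosen. The second search supplies the path for Step~2. We can therefore build $M_{R'}$. The proof of Lemma~\ref{lem:construction} uses only the two paths, so the lemma applies to this set.

If $R\not\equiv5\pmod6$, return $M_R$. Otherwise write $R=2k+1$, build $M_R$, and run a third search from $z_0$ to test whether the two balls of Case~2 or Case~3 cover $V$. If some vertex $w$ is uncovered, return the multipacking of size $k+1$ described in that case. If none is, then $\gamma_b(G)\leq2k$, and we return $M_{R-1}$, a multipacking of size $k$.

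In each case the output $M$ satisfies $2|M|\geq\gamma_b(G)\geq\MP(G)$. The three searches and the remaining scans take $O(n+m)$ time.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Theorem~\ref{thm:main} comes down to the sum of \eqref{eq:right}, \eqref{eq:left}, and \eqref{eq:across}, together with the exchange of at most one vertex. An argument using the radius alone cannot suffice, because the hypercube $Q_5$ has radius $5$ and multipacking number $2$~\cite{cubes}. It would be interesting to know whether $\MP(G)\geq\ceil{\rad(G)/2}$ holds for every connected graph whose radius is not $5$. By Theorem~\ref{thm:radius}, only the radii $11,17,23,\ldots$ are in question.

\end{document}
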